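# Minimum shot noise in interacting resonant tunneling structures

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far shot noise can be suppressed by sequential tunneling through a double barrier, for a well with any number of levels and any interaction. The rates are neither linearized nor assumed to depend only on the number of electrons in the well. If there are no collisions and each barrier accounts for at least a fraction $y\le1/2$ of the width of every transition, the shot noise factor is at least $\sqrt{2y}-y$. We construct wells that approach this value for every $y$. The familiar limit of one half is therefore exact for equal barriers and can be broken at any asymmetry. At temperature $\Theta$ we obtain a closed-form bound that is strictly stronger than the thermodynamic uncertainty relation. For equal barriers it gives the exact minimum, $\frac12\coth(qV/4k_B\Theta)$. Collisions are included at any rate. With equal barriers, they can bring the noise below this minimum only if they increase the current.

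## I. Introduction

Shot noise in double barrier structures has long been used to study correlations between tunneling electrons. Its suppression below the Poissonian value was predicted by Lesovik [1] and measured by Li *et al.* [2]. For one resonant level at high bias, coherent and semiclassical theories give the same shot noise factor, $\gamma=(\Gamma_1^2+\Gamma_2^2)/(\Gamma_1+\Gamma_2)^2$, where $\Gamma_1$ and $\Gamma_2$ are the partial widths [3]. This factor has its minimum, one half, for equal barriers.

Iannaccone, Macucci, and Pellegrini [4] extended the limit $\gamma\ge1/2$ to wells with both Pauli exclusion and Coulomb repulsion. They assumed that the tunneling rates depend only on the number $N$ of electrons in the well, and they linearized this dependence. They argued that fast collisions make fluctuations in the shape of the electron distribution unimportant.

Such fluctuations matter in some models. Egues *et al.* [5] found $\gamma\approx0.45$ in a two-level well with relaxation. Haupt *et al.* [6] found $\gamma<1/2$ for a level coupled to a damped oscillator. Aleshkin *et al.* [7] proposed $\gamma<1/2$ as a signature of coherent transport, which Blanter and Büttiker disputed [8]. The role of inelastic scattering has been reexamined more recently for noninteracting electrons [9].

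General bounds have since come from stochastic thermodynamics. Let $\theta=qV/2k_B\Theta$, where $V$ is the bias. The thermodynamic uncertainty relation [10] gives $\gamma\ge1/\theta$, which vanishes at zero temperature. The kinetic uncertainty relation [11] bounds $\gamma$ by the inverse of the number of transitions per transmitted electron. Its refinements [12] also require kinetic data on the well. The closest result to ours is that of Pietzonka, Barato, and Seifert [13], $\gamma\ge M^{-1}\coth(\theta/M)$. Here $M$ is the largest number of transitions per transmitted electron along a cycle of states. If states are labeled by $N$ alone, then $M=2$, which removes the linearization of Ref. [4]. In a many-level well, however, $M$ can be arbitrarily large. The bounds known for coherent conductors [14] rely on single-particle scattering theory.

In this paper we find the minimum noise of a general interacting well in terms of its barriers. Let each barrier account for at least a fraction $y\le1/2$ of the width of every transition. Without collisions we show that

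$$\gamma\ge\sqrt{2y}-y, \tag{1}$$

and that no larger function of $y$ is a valid bound. For equal barriers we obtain the exact minimum at every bias and temperature,

$$\gamma\ge\tfrac12\coth(\theta/2). \tag{2}$$

Both are limits of one inequality, Eq. (21), which also includes collisions. Neither depends on the number of states, the cycles they form, or the frequency of transitions. Equation (1) shows that asymmetry, which raises the noise of a single level, lowers the minimum noise of an interacting well.

Section II defines the model, and Sec. III gives an exact expression for the noise. In Sec. IV we derive the bounds, construct the optimal wells, and treat fast collisions and coherences between levels. Section V summarizes the results and their limits.

## II. Model

### A. Generation, recombination, and collision rates

Let the well have finitely many many-body eigenstates $a,b,\dots$, with energies $E_a$ and electron numbers $N_a$. Pauli exclusion and the interaction between electrons are contained in these states. Barrier 1 connects the well to the emitter and barrier 2 to the collector. The electrodes have Fermi functions $f_1,f_2$ and chemical potentials with $\mu_1-\mu_2=qV>0$.

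For $N_b=N_a+1$, the golden rule gives the generation and recombination rates through barrier $m$:

$$g_m(a\to b)=\Gamma_m^{ab}f_m(E_b-E_a),\qquad r_m(b\to a)=\Gamma_m^{ab}\,[1-f_m(E_b-E_a)]. \tag{3}$$

The widths $\Gamma_m^{ab}\ge0$ are arbitrary, so they can include the effect of stored charge on the barriers. As usual, this description neglects level broadening and coherences between eigenstates. We return to coherences in Sec. IV E.

Collisions are transitions, caused by a bath, between states with the same $N$. Their rates are arbitrary, and we write them with a common factor $1/\tau_{\rm coll}$.

A *hop* $e$ is a transition $a\to b$ together with its mechanism: barrier 1, barrier 2, or a collision. We denote its rate by $W_e$. We assume that the process is irreducible, with stationary probabilities $p_a$, and call $\phi_e=p_aW_e$ the flux of the hop. The average current is $\langle i\rangle=qJ$, and we assume $J>0$.

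### B. Asymmetry and collision parameters

We call the hops $g_1,r_2$ *forward* and the hops $r_1,g_2$ *backward*. For each allowed transition $a\to b$ that changes $N$, let $Y_{ab}$ be the forward fraction of its rate. Throughout the paper, $y\in[0,1/2]$ is a number such that

$$Y_{ab}\ge y\quad\text{for all such transitions.} \tag{4}$$

Since $f_1\ge f_2$, we have $Y_{ab}\ge\Gamma_1/(\Gamma_1+\Gamma_2)$ for generation and $Y_{ab}\ge\Gamma_2/(\Gamma_1+\Gamma_2)$ for recombination. Hence (4) holds if each barrier accounts for at least a fraction $y$ of every total width. We can take $y=1/2$ for *equal barriers*, meaning $\Gamma_1^{ab}=\Gamma_2^{ab}$ for all $a,b$. We can also take $y=1/2$ for any barriers when no backward hops occur.

We describe collisions by either of two numbers:

$$c=\frac1J\sum_{\{a,b\}}\frac{(\phi_{a\to b}-\phi_{b\to a})^2}{\phi_{a\to b}+\phi_{b\to a}},\qquad \chi=-\frac{\partial\ln J}{\partial\ln\tau_{\rm coll}}. \tag{5}$$

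The sum runs over pairs of states connected by collisions. If all collisions are irreversible, $c$ is their number per transmitted electron. Collisions balanced by their reverse do not contribute to $c$.

The number $\chi$ is positive when faster collisions increase the current. Since $J$ is a rational function of $\tau_{\rm coll}$, $\chi$ vanishes both for $\tau_{\rm coll}\to0$ and for $\tau_{\rm coll}\to\infty$, provided the limiting current is nonzero. Without collisions, $c=\chi=0$.

## III. Noise

### A. Time-dependent current

A forward hop through barrier $m$ moves a charge $\lambda_mq$ in the external circuit, with $\lambda_1+\lambda_2=1$. Changing $\lambda_1$ alters the integrated current by a multiple of $N(t)-N(0)$. This term is bounded and does not affect the zero-frequency noise.

We may therefore assign $d_e=1/2$ to forward hops, $d_e=-1/2$ to backward hops, and $d_e=0$ to collisions. If $Q(t)$ is the sum of $d_e$ over the hops up to time $t$, then

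$$J=\sum_e\phi_ed_e,\qquad D\equiv\frac{S(0)}{2q^2}=\lim_{t\to\infty}\frac{{\rm var}\,Q(t)}{t},\qquad\gamma=\frac DJ. \tag{6}$$

For a function $w$ of the state, let $\Delta_ew=w_b-w_a$ be its change in the hop $e$. Stationarity gives

$$\sum_e\phi_e\,\Delta_ew=0. \tag{7}$$

### B. Noise spectral density

Let $h$ solve the linear equations

$$\sum_{e\text{ from }a}W_ez_e=J\quad\text{for all }a,\qquad z_e\equiv d_e+\Delta_eh. \tag{8}$$

A solution exists because the process is irreducible and $\sum_{e\text{ from }a}W_ed_e-J$ has zero stationary average.

By (8), the quantity $Q(t)+h_{a(t)}-Jt$ has zero drift in every state. Its increments are therefore uncorrelated, and its jumps are the $z_e$. Since $h$ is bounded, we obtain

$$D=\sum_e\phi_ez_e^2. \tag{9}$$

This is the standard martingale expression for the variance. For the linear rates of Ref. [4], $h$ is proportional to $N$. In the notation of that paper, $|z_e|$ is then $\tau/\tau_2$ on barrier 1 and $\tau/\tau_1$ on barrier 2, and (9) reproduces its noise formula.

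We need two sum rules:

$$\sum_e\phi_ez_e=J,\qquad\sum_{\rm coll}\phi_ez_e=\chi J. \tag{10}$$

The first follows from (6) and (7). For the second, we vary the rates in (8), multiply by $p_a$, and sum over $a$. The variation of $h$ drops out by (7), leaving $\delta J=\sum_e\phi_ez_e\,\delta\ln W_e$.

Such relations between noise and response are known [15], and completing squares in (9) leads to the usual uncertainty relations. The new step below is to treat the two barriers of each transition together.

## IV. Limits to noise suppression in different operating conditions

### A. Arbitrary bias and temperature

Here we use only condition (4). Fix $k$ with $0\le k\le\sqrt{y/2}$.

Consider a transition that changes $N$, with forward fraction $Y$. Let a bar denote the average over its two hops, with weights $Y$ and $1-Y$. Both hops have the same $\Delta h$, so their values of $z$ differ by one. Hence $\overline{z^2}=Y(1-Y)+\bar z^{\,2}$. Using $\bar d=Y-1/2$, we find

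$$\overline{z^2}-2k\bar z+2k^2\bar d=(\bar z-k)^2+(1-Y)(Y-2k^2)\ge0. \tag{11}$$

We multiply (11) by the total flux of the transition and sum over transitions. Equations (9) and (10) give

$$D\ge2k(1-k)J+\sum_{\rm coll}\phi_e\,(z_e^2-2kz_e). \tag{12}$$

By (10), the last sum is at least $-2k\chi J$. It can also be bounded pair by pair. A collision and its reverse have opposite $z$. If $K$ is the sum and $j$ the difference of their fluxes, they contribute $Kz^2-2kjz\ge-k^2j^2/K$. Therefore

$$\gamma\ge2k(1-k)-\min\{k^2c,\;2k\chi\},\qquad0\le k\le\sqrt{y/2}. \tag{13}$$

Optimizing the first alternative over $k$ yields

$$\gamma\ge\gamma_{\min}(y,c)\equiv\begin{cases}\sqrt{2y}-y\,(1+c/2), & y\le2/(2+c)^2,\\[2pt] 1/(2+c), & y\ge2/(2+c)^2.\end{cases} \tag{14}$$

For $c=0$ this is Eq. (1). In particular, with equal barriers and no collisions, no interaction can bring $\gamma$ below one half.

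The bound results from two competing effects. Backward hops add stages to the transfer of an electron, which can make its duration more regular. Each transition that allows a backward hop also adds the partition noise $Y(1-Y)$. At $y=1/2$ the added noise always offsets the gain.

For $y=1/2$, the second alternative in (13) gives

$$\gamma\ge\tfrac12(1-\chi)^2\quad(0\le\chi\le1),\qquad\gamma\ge\tfrac12\quad(\chi\le0). \tag{15}$$

With equal barriers, then, $\gamma<1/2$ requires a current that grows with the collision rate. Haupt *et al.* [6] noticed that the two effects appear above the same threshold voltage in their model. Equation (15) shows that, for equal barriers, the first effect requires the second in every well.

### B. Wells with minimum noise

We now show that (14) is optimal for every $0<y\le1/2$ and $c\ge0$. We take $\Theta=0$ and impose the same ratio of widths on all transitions:

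$$\Gamma_1^{ab}=(1-y)\Gamma^{ab},\qquad\Gamma_2^{ab}=y\,\Gamma^{ab}.$$

A single level attains (14) for $y=1/2$, $c=0$, so we exclude this case.

Choose integers $n>m\ge0$ and $L\ge0$, with $m+L\ge1$. We form a ring of $R=2n+L$ steps. It consists of $n$ entries alternating with $n$ exits, followed by $L$ collisions. The last $m$ exits are called *hot*.

An ordinary exit removes the energy $\bar\mu=(\mu_1+\mu_2)/2$ from the well. A hot exit removes $\mu_1+\eta$, and a collision removes $\eta>0$. The energies close around the ring if each entry adds

$$[(n-m)\bar\mu+m(\mu_1+\eta)+L\eta]/n.$$

For small $\eta$ this energy lies between $\mu_2$ and $\mu_1$.

By (3), entries then occur through barrier 1 and ordinary exits through barrier 2. A hot exit goes to the collector with probability $y$ and to the emitter otherwise. Hot exits and collisions cannot be reversed at $\Theta=0$. The other steps can be reversed through the opposite barrier.

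To suppress these reversals, we place $G^i$ states at position $i=0,\dots,R-1$, with $G$ a large integer. Each state is coupled equally to all states at the next position, with a strength that makes its total rate toward that position equal to one. There are no other couplings. The last step, where the number of states drops back to one, is irreversible by construction. All other reverse rates are $O(1/G)$. Appendix C realizes these rates with a two-body Hamiltonian.

The position is itself a Markov process on $R$ sites. Its current and noise are continuous in the rates, so as $G\to\infty$ they tend to those of the one-way ring. On that ring, the duration $T$ of a turn has mean $R$ and variance $R$. The number $Q$ of electrons delivered to the collector in a turn is independent of $T$. It has mean $\bar Q=n-(1-y)m$ and variance $y(1-y)m$.

Successive turns are independent, so $J=\bar Q/R$ and $D={\rm var}(Q-JT)/R$. Setting $\beta=(1-y)m/\bar Q$ and noting that $c=L/\bar Q$, we obtain

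$$\gamma=\beta y+\frac1{2+2\beta+c}. \tag{16}$$

The minimum of (16) over $\beta\ge0$ occurs at $2+2\beta+c=\sqrt{2/y}$ if this is possible, and at $\beta=0$ otherwise. Its value is exactly $\gamma_{\min}(y,c)$.

The integers $n,m,L$ can approximate any $c\ge0$ and any $\beta\in[0,(1-y)/y)$, and this interval contains the minimizer. For $c=0$ we take $L=0$. This proves that (14) and (1) cannot be improved.

For example, take $n=2$, $m=1$, $L=0$, and $y=3-2\sqrt2$. Then $\gamma\to\sqrt2-1\approx0.41$, whereas a single level between the same barriers has $\gamma\approx0.72$. Since (1) tends to zero with $y$, sequential tunneling can give an arbitrarily small noise factor even without collisions. A value below one half is therefore not, by itself, evidence of coherence.

### C. Finite temperature

Let now $\Theta>0$ and $y>0$, and let collisions obey detailed balance at temperature $\Theta$.

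We group each hop with its reverse through the same mechanism, and call the pair a *link*. Tunneling links are oriented forward, and collision links arbitrarily. Let $\phi_\pm$ be the fluxes along and against the orientation, and let $z$ refer to the hop along it. We define

$$K=\phi_++\phi_-,\qquad s=\tfrac12\ln(\phi_+/\phi_-),\qquad j=\phi_+-\phi_-=K\tanh s.$$

Set $w_a=\ln p_a+(E_a-\bar\mu N_a)/k_B\Theta$. Detailed balance gives $2s=\theta-\Delta w$ on tunneling links and $2s=-\Delta w$ on collision links. From (6), (7), (9), and (10) we get

$$\sum Kz^2=D,\qquad\sum jz=J,\qquad\sum_{\rm tunn}j=2J,\qquad\sum js=\theta J. \tag{17}$$

Unmarked sums run over all links.

Fix $0<k\le\sqrt{y/2}$, and put $t=\tanh k\theta$ and $\kappa=k/t$. Let $\ell(s)=t+(1-t^2)(s-k\theta)$ be the tangent to $\tanh s$ at $s=k\theta$. To each link we assign

$$\Psi=Kz^2-2\kappa jz+\kappa^2j\times\begin{cases}\ell(s)&\text{(tunneling)},\\(1-t^2)s&\text{(collision)}.\end{cases} \tag{18}$$

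Since $y>0$, two states connected by tunneling are joined by one link through each barrier. One of these links can have negative $\Psi$. In Appendix A we prove that (4) nevertheless ensures

$$\Psi_1+\Psi_2\ge0. \tag{19}$$

By (17), the sum of $\Psi$ over all links is $D-J\Phi$, where

$$\Phi(k,\theta)=2k(1-k)\coth k\theta-\frac{k^2(1-2k)\,\theta}{\sinh^2k\theta}. \tag{20}$$

It remains to bound the collision links. Since $js\ge0$, their total is at least $-2\kappa\chi J$. Since also $js\ge j^2/K$, each of them satisfies

$$\Psi\ge-\kappa^2j^2/K+\kappa^2(1-t^2)j^2/K=-k^2j^2/K.$$

Together with (19), these estimates give the general bound

$$\gamma\ge\Phi(k,\theta)-\min\{k^2c,\;2k\chi\coth k\theta\},\qquad0<k\le\sqrt{y/2}. \tag{21}$$

For $\theta\to\infty$ we recover (13), and hence the optimal bound (14).

For equal barriers we can take $k=1/2$, so that $\Phi=\frac12\coth(\theta/2)$. This proves (2), both without collisions and with collisions that do not increase the current. Equality holds for a single level at energy $\bar\mu$, where symmetry gives $z=1/2$ and $s=\theta/2$ on both links. Under these conditions no interacting well has a lower noise factor than one noninteracting level.

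For $k\to0$ we have $\Phi\to1/\theta$, which is the thermodynamic uncertainty relation. With $x=k\theta$,

$$\frac{\partial\Phi}{\partial k}=2(1-2k)\left[\Big(1+\frac{x^2}{\sinh^2x}\Big)\coth x-\frac{2x}{\sinh^2x}\right]. \tag{22}$$

The bracket is positive, because $1+x^2/\sinh^2x\ge2x/\sinh x$ and $\coth x>1/\sinh x$. Without collisions, (21) is thus strictly stronger than that relation for every $y>0$ and $V>0$. For $V\to0$, the corresponding bound on $S(0)$ tends to the Johnson-Nyquist value $4k_B\Theta\langle i\rangle/V$.

### D. Fast collisions

Reference [4] expects fast collisions to enforce $\gamma\ge1/2$ at any asymmetry. We can attach an error bound to this statement in the relaxation time approximation, taken in the form

$$W_{\rm coll}(a\to b)=\pi_b/\tau_{\rm coll}\qquad(N_a=N_b). \tag{23}$$

Here $\pi$ is a probability distribution on the states with given $N$, for instance the thermal one.

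Let $\Gamma_{\max}$ be the largest total tunneling rate out of a state. Appendix B shows that, for arbitrary tunneling rates and without condition (4),

$$\gamma\ge\tfrac12-4\epsilon,\qquad\epsilon=\Gamma_{\max}\tau_{\rm coll}. \tag{24}$$

A correction of first order in $\epsilon$ cannot be avoided. Consider a well that holds at most one electron. The electron enters an upper level at rate $\Gamma_{\max}$, relaxes at rate $1/\tau_{\rm coll}$, and leaves the lower level at rate $\Gamma_{\max}$. The three waiting times are independent, so

$$\gamma=\frac{2+\epsilon^2}{(2+\epsilon)^2}=\frac12-\frac\epsilon2+O(\epsilon^2).$$

Since $\Gamma_{\max}$ grows with the size of the well, (24) is mainly useful for small wells. Equations (13) and (21) have no such limitation.

### E. Coherent transport

Let the well now obey a Lindblad equation with generator $\mathcal L$, Hamiltonian $H$, jump operators $L_e$, and a unique stationary state $\rho$. We assume that the tunneling operators come in pairs $\sqrt Y A$ (forward) and $\sqrt{1-Y}A$ (backward), with $Y\ge y$. We also assume $[H,\rho]=0$.

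Let $h$ be a Hermitian solution of $\mathcal L^\dagger h=J-\sum_ed_eL_e^\dagger L_e$. Expanding the counting-field generator to second order [16] gives

$$D=\sum_e\big[d_e^2\langle L_e^\dagger L_e\rangle+2d_e\langle L_e^\dagger hL_e\rangle\big]-2J\langle h\rangle.$$

Define $Z_e=d_eL_e+[h,L_e]$ and $(A,B)={\rm Re\,Tr}\,\rho A^\dagger B$. We average the identity

$$\mathcal L^\dagger(h^2)-\{h,\mathcal L^\dagger h\}=\sum_e[h,L_e]^\dagger[h,L_e]$$

in the state $\rho$. Together with $\langle\mathcal L^\dagger h\rangle=0$ and $\langle[H,h]\rangle=0$, this yields

$$D=\sum_e(Z_e,Z_e),\qquad\sum_e(L_e,Z_e)=J. \tag{25}$$

Varying the collision rates as in Sec. III gives $\sum_{\rm coll}(L_e,Z_e)=\chi J$.

For a tunneling pair, put $\bar Z=(Y-\frac12)A+[h,A]$. The sum of $(Z_e,Z_e)-2k(L_e,Z_e)+2k^2d_e(L_e,L_e)$ over the pair equals

$$(\bar Z-kA,\bar Z-kA)+(1-Y)(Y-2k^2)(A,A)\ge0.$$

This is the analogue of (11). Summing over pairs gives $\gamma\ge2k(1-k)-2k\chi$ for $0\le k\le\sqrt{y/2}$, so (1) and (15) remain valid.

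These assumptions cover the large-bias, wide-band limit [17] with proportional couplings, whenever the stationary state is unique. There the only tunneling operators are $\sqrt{\Gamma_1^i}\,\psi_i^\dagger$ and $\sqrt{\Gamma_2^i}\,\psi_i$, where $\psi_i$ annihilates an electron in orbital $i$ and the ratio $\Gamma_1^i/\Gamma_2^i$ is the same for all $i$. Both operators are forward, so we can take $y=1/2$.

Let $H$ be any Hamiltonian that conserves $N$, and let dephasing be described by Hermitian jump operators commuting with $N$. Then $\rho\propto(\Gamma_1/\Gamma_2)^N$ is stationary. It commutes with $H$ and does not depend on the dephasing rate, so $\chi=0$. Hence $\gamma\ge1/2$ for any interaction, level spacing, and dephasing rate.

## V. Summary

We have obtained limits to shot noise suppression without linearizing the rates or neglecting the shape of the electron distribution. At zero temperature the problem is solved for every asymmetry and every value of the collision parameter $c$: the bound (14) holds for all wells and is approached by explicit ones. For equal barriers and no collisions, the exact minimum at any temperature is $\frac12\coth(qV/4k_B\Theta)$.

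These results have a consequence for measurements. If a structure with equal barriers shows a lower noise factor, then either relaxation increases its current or golden rule rate equations do not describe it. For unequal barriers, interactions alone can produce values below one half.

We have not shown that (21) is optimal when both $y<1/2$ and $\Theta>0$. The optimal wells require specially designed interactions, and we do not claim that ordinary diodes approach them. Level broadening at finite bias lies outside our treatment, as do stationary states that do not commute with the Hamiltonian.

## Appendix A: Derivation of Eq. (19)

The two links are oriented in opposite directions between the same states. Hence $z_1+z_2=1$ and $s_1+s_2=\theta$. With $T_m=\tanh s_m$, Eq. (18) becomes

$$\Psi_m=K_m(z_m-\kappa T_m)^2+\kappa^2K_mT_m\,[\ell(s_m)-T_m]. \tag{A1}$$

If $s_1,s_2\ge0$, all terms are nonnegative, because $\tanh$ is concave on $[0,\infty)$.

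Suppose next that $s_2=-\omega<0$, so that $s_1=\theta+\omega$. The case $s_1<0$ is identical, with the barriers exchanged and recombination in place of generation. Define

$$T=\tanh(\theta+\omega),\quad B=\tanh\omega,\quad v=\tanh\theta,\quad P=BT,\quad\lambda=\kappa v.$$

Concavity and monotonicity of $\tanh$ give $kv\le t\le v$, so $k\le\lambda\le1$. The addition formula gives $T-B=v(1-P)$ and $v+B=T(1+vB)$.

The generation fluxes through barriers 1 and 2 are $K_1(1+T)/2$ and $K_2(1+B)/2$. Condition (4), with $y\ge2k^2$, implies

$$(1-2k^2)K_1(1+T)\ge2k^2K_2(1+B).$$

Set $u=k^2(1+B)K_2$. Since $T,B\le1$, it follows that

$$K_1\ge\frac u{1-2k^2},\qquad\frac1{K_1}+\frac1{K_2}\le\frac{1-2k^2+k^2(1+B)}u\le\frac1u. \tag{A2}$$

We now bound the terms of (A1). By the Cauchy-Schwarz inequality and (A2), the two squares add up to at least

$$u\,[1-\kappa(T-B)]^2=u\,[1-\lambda(1-P)]^2.$$

For link 1,

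$$\ell(\theta+\omega)-T=\int_{k\theta}^{\theta+\omega}(\tanh^2s-t^2)\,ds\ge\omega(v^2-t^2)\ge B(v^2-t^2).$$

Its second term in (A1) is therefore at least $uP(\lambda^2-k^2)/(1-2k^2)$.

For link 2, the inequalities $k\theta\ge t$ and $\omega\ge B$ give

$$\ell(-\omega)+B=t+B-(1-t^2)(k\theta+\omega)\le t^2(t+B)\le t^2T(1+B).$$

Its second term in (A1) is therefore at least $-uP$. Altogether,

$$\frac{\Psi_1+\Psi_2}u\ge[1-\lambda(1-P)]^2-P+P\,\frac{\lambda^2-k^2}{1-2k^2}. \tag{A3}$$

If $\lambda\le1/2$, the square is at least $(1+P)^2/4\ge P$. The last term is nonnegative, so (19) follows.

If $\lambda\ge1/2$, the square is at least $4\lambda(1-\lambda)P=P-(2\lambda-1)^2P$. It then suffices to show that

$$\lambda^2-k^2-(1-2k^2)(2\lambda-1)^2\ge0.$$

The left side is linear in $k^2\in[0,1/4]$. At the two endpoints it equals $(1-\lambda)(3\lambda-1)$ and $(2\lambda-1)(3-2\lambda)/4$. Both are nonnegative for $1/2\le\lambda\le1$, which completes the proof.

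## Appendix B: Derivation of Eq. (24)

In this appendix, sums over $e$ include only tunneling hops. We write $\tau=\tau_{\rm coll}$, $\Gamma=\Gamma_{\max}$, and $\langle f\rangle=\sum_ap_af_a$.

Let $K_m(N)$ be the total flux, in both directions, through barrier $m$ between charges $N$ and $N+1$. In the steady state the two barriers carry the same net forward flux $j_N$ between these charges. Since $K_m(N)\ge|j_N|$ and $\sum_Nj_N=J$,

$$D_*\equiv\sum_N\frac{K_1K_2}{K_1+K_2}\ge\frac J2. \tag{B1}$$

Define $\zeta_e=\pm K_2/(K_1+K_2)$ on barrier 1 and $\zeta_e=\pm K_1/(K_1+K_2)$ on barrier 2, with the sign of $d_e$. Then $\zeta_e-d_e$ is the increment of a function of $N$. Direct substitution gives

$$\sum_e\phi_e\zeta_e^2=D_*,\qquad\sum_e\phi_e|\zeta_e|=2D_*,\qquad\sum_e\phi_e\zeta_e\Delta_ew=0, \tag{B2}$$

where $w$ is any function of $N$. We also define

$$\sigma_a=\sum_{e\text{ from }a}W_e\zeta_e,\qquad\xi_a=\sum_{e\text{ from }a}W_e(z_e-\zeta_e),\qquad\iota_a=\frac1{p_a}\sum_{e\text{ into }a}\phi_e\zeta_e,$$

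and $X=\sum_e\phi_e(z_e-\zeta_e)^2$.

With the rates (23), Eq. (8) says that $h_a-\tau(\sigma_a+\xi_a)$ depends only on $N_a$. Hence $z_e-\zeta_e=\tau\Delta_e(\sigma+\xi)+\Delta_ew$ for some function $w$ of $N$. Dropping the collision terms in (9) and using (B2), we get

$$D\ge D_*+X+2\tau\langle(\iota-\sigma)(\sigma+\xi)\rangle. \tag{B3}$$

By stationarity, the flux into state $a$ is at most $p_a(\Gamma+1/\tau)$. The Cauchy-Schwarz inequality then gives

$$\langle\xi^2\rangle\le\Gamma X,\qquad\langle\sigma^2\rangle\le\Gamma D_*,\qquad\langle\iota^2\rangle\le(\Gamma+1/\tau)D_*.$$

From $|\sigma_a|\le\Gamma$ and (B2) we also have $|\langle\iota\sigma\rangle|\le2\Gamma D_*$. Thus $2\tau\langle(\iota-\sigma)\sigma\rangle\ge-6\epsilon D_*$. Completing the square in $\xi$ gives

$$X+2\tau\langle(\iota-\sigma)\xi\rangle\ge-\tau^2\Gamma\langle(\iota-\sigma)^2\rangle\ge-\epsilon\big(\sqrt{1+\epsilon}+\sqrt\epsilon\big)^2D_*.$$

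For $\epsilon\le1/8$ the last squared factor is at most 2. Therefore $D\ge(1-8\epsilon)D_*$, and (B1) gives (24). For $\epsilon>1/8$, Eq. (24) is trivial.

## Appendix C: Hamiltonian of the optimal wells

We realize the ring of Sec. IV B with one-electron states $a$ and two-electron states $b$. Take one orbital $\psi_a$ for each $a$, one orbital $\psi_0$, and sufficiently many auxiliary orbitals. Only $\psi_0$ is coupled to the electrodes, with energy-independent widths in the ratio $(1-y):y$.

Let $F_{ba}=\sqrt{\Gamma^{ab}}$, and choose $\alpha>0$ small enough that $1-\alpha^2FF^{T}$ is positive definite. Set

$$|a\rangle=\psi_a^\dagger|0\rangle,\qquad|b\rangle=\alpha\sum_aF_{ba}\,\psi_0^\dagger\psi_a^\dagger|0\rangle+|b_\perp\rangle.$$

Here the $|b_\perp\rangle$ are two-electron states of the auxiliary orbitals, chosen to have Gram matrix $1-\alpha^2FF^T$. The states $|b\rangle$ are then orthonormal, and $|\langle b|\psi_0^\dagger|a\rangle|^2=\alpha^2\Gamma^{ab}$. The tunneling rates are the required ones up to a common factor. Applying the same factor to the collision rates leaves $\gamma$ and $c$ unchanged.

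We define $H$ on the one- and two-electron sectors by giving these states the energies of Sec. IV B, and their orthogonal complements a large energy $\Lambda$. Small shifts make the ring energies distinct. The shifts do not change the rates at $\Theta=0$, and they ensure that rate equations apply at weak coupling.

The one-electron sector fixes a one-body operator, and the remainder on the two-electron sector fixes a two-body interaction. Finally we add the charging energy $U(N-1)(N-2)$, which vanishes on both sectors. If $\Lambda$ and then $U$ are taken large enough, every tunneling hop out of the ring is forbidden by energy conservation. The well then has exactly the dynamics used in Sec. IV B.
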